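\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\title{First Integrals of Variational Delay Ordinary Differential Equations:
a Converse of Noether's Theorem and Classification of Equations with Two Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Noether-type theorems give sufficient conditions for a variational delay ordinary differential equation (DODE) to have first integrals. We establish converse results for scalar analytic Lagrangians with any finite set of constant delays and a nondegenerate velocity coupling. The first integrals considered involve the same points as the equation, and at most two of them are independent. If there is exactly one, then either it comes from a point symmetry, or its Poisson bracket with one of its own shifts is a new conserved quantity and the equation is solved by recursion. The equations with two first integrals are classified completely. They are linear delay oscillators and two nonlinear equations. Each of the nonlinear equations has a first integral that cannot be obtained from point symmetries.
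\end{abstract}

\section{Introduction}

Symmetries and first integrals have been the main tools for exact integration of ordinary differential equations since the work of S.~Lie and E.~Noether \cite{Noether,Olver,BA}. For variational equations the two are closely tied. A variational symmetry yields a first integral, and every first integral arises in this way once generalized symmetries are allowed.

Lie group classifications of delay ordinary differential equations (DODEs) were obtained in \cite{DKMW1,DKMW2}. The variational calculus of delay functionals goes back to Elsgolts \cite{Elsgolts}. Noether-type theorems for such functionals were proposed in \cite{FT}, and were developed in Lagrangian and Hamiltonian form by Dorodnitsyn, Kozlov and Meleshko \cite{DKM1,DKM2}; see their review \cite{Review}. In that theory a point symmetry of a Lagrangian with one delay gives a differential-difference relation. If the difference term happens to be a total derivative, the relation becomes a differential first integral. With two such integrals the solution is found by recursion, as shown in \cite{Review} for a linear oscillator.

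These conditions are only sufficient. They do not say which first integrals the Noether theorem misses, or which Lagrangians have enough first integrals for this method of integration. The present article addresses both questions for Lagrangians with any number of constant delays, commensurable or not. Let $n$ be the number of functionally independent differential first integrals in the sense of \cite{Review}. Under the assumptions of Section~\ref{s2}, the results are as follows.

\begin{enumerate}
\item Always $n\le2$. No point symmetry that acts on time gives such an integral by Noether's theorem.

\item If $n=1$, then exactly one of two cases occurs (Theorem~\ref{converse}). Either the first integral comes from a point symmetry, and the equation has an explicit normal form. Or a Poisson bracket of the integral with its own shift is a new conserved quantity, and the equation is integrable by recursion.

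\item We have $n=2$ if and only if the Lagrangian is equivalent to a linear delay oscillator or to
\[
L=(\dot u-\dot u^-)\log|\dot u-\dot u^-|+\kappa\,u\,\dot u^-,\qquad \kappa\in\{0,1\},
\]
where $u^-$ is taken at the largest delay (Theorem~\ref{class}).
\end{enumerate}

Thus the Noether theorem for point symmetries can miss a first integral only if the equation is integrable by recursion.

Several neighbouring results should be mentioned. Noether theorems for differential-difference equations are treated in \cite{PH}, and conserved quantities with integral terms for nonlocal Lagrangians in \cite{HL}. They do not decide when a local first integral exists. Differential first integrals correspond to the $x$-integrals of semi-discrete chains \cite{AS,HZP1,HZP2}, and we borrow from that theory the device of differentiating with respect to extreme shifts. The classifications in \cite{HZP1,HZP2} concern first-order chains on two points. Our nonlinear equation with $\kappa=1$ is a potential form of a known semi-discrete Liouville equation. Finally, the use of Poisson algebras to construct invariants of several copies of a system is familiar from Lie--Hamilton systems and coalgebra symmetry \cite{CLS,Coalgebra}; the example in subsection~\ref{ex2} is of that kind. To our knowledge, Theorems~\ref{converse} and~\ref{class} are new even for one delay.

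The paper is organized as follows. Section~\ref{s2} introduces the equations and their first integrals. Section~\ref{s3} gives a Poisson theorem for DODEs and the converse of Noether's theorem. Section~\ref{s4} classifies the equations with two first integrals, and Section~\ref{s5} contains examples. The last section lists the problems that remain open.

\section{Variational DODEs and their first integrals}\label{s2}

\subsection{The Elsgolts equation}

Fix delays $0=\tau_0<\tau_1<\dots<\tau_m=T$, $m\ge1$. For a real number $s$, called a \emph{site}, put
\[
u_s=u(t+s),\qquad v_s=\dot u(t+s).
\]
The shift $S_s$ replaces $t,u_r,v_r$ by $t+s,u_{r+s},v_{r+s}$. A superscript $+$ or $-$ denotes the shift by $T$ or $-T$. We write $\bu,\bv$ for finite collections of the variables $u_s,v_s$, $\partial_s$ for $\partial/\partial u_s$, and $D$ for the total derivative.

Consider a Lagrangian
\[
L=L(t,u_{-\tau_0},\dots,u_{-\tau_m},v_{-\tau_0},\dots,v_{-\tau_m})
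\]
and the formal sum $\cL=\sum_sS_sL$. Each of the derivatives
\[
p_s=\frac{\partial\cL}{\partial v_s},\qquad
f_s=\frac{\partial\cL}{\partial u_s},\qquad
g_{rs}=\frac{\partial^2\cL}{\partial v_r\partial v_s}
\]
is a finite sum. Set $E_s=Dp_s-f_s$. We omit the index $0$ of $p_0,f_0,E_0$. The \emph{Elsgolts equation} is
\begin{equation}\label{E}
E=Dp-f=0 .
\end{equation}
It involves only the sites of the \emph{stencil} $\Sigma=\{\tau_i-\tau_j\}\subset[-T,T]$. For one delay, $\Sigma=\{-T,0,T\}$ and $E=-\delta L/\delta u$ in the notation of \cite{Review}. We repeatedly use the following \emph{locality property}: a derivative of $\cL$ vanishes if it involves two sites more than $T$ apart.

We make two assumptions.

\begin{itemize}
\item[(A1)] $L$ is real analytic on an open set in which $t$ ranges over $\mathbb R$ and each $u_s$ over an open interval $J$. For given $t,\bu$ and any finitely many shifts of $L$, the velocities admissible for all these shifts form a nonempty convex set.
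\item[(A2)] The coefficient $\beta=\partial^2L/\partial v_0\partial v_{-T}$ does not vanish.
\end{itemize}

By (A1) all domains are connected. Hence an analytic identity that holds on an open set holds everywhere, together with all its shifts. Since $g_{0,-T}=\beta$ and $g_{0T}=\beta^+$, assumption (A2) says that \eqref{E} can be solved for $\ddot u^+$. This is the form of second-order DODEs adopted in \cite{Review}. Unless stated otherwise, we work near a \emph{generic} point, that is, a point of an open dense set.

A point transformation $\tilde u=U(t,u)$ gives $p=U_u\tilde p$ and $E=U_u\tilde E$. It may be local, defined only near the finitely many points $(t+s,u_s)$ in use. Two Lagrangians are called \emph{equivalent} if their expressions $E$ coincide after such a transformation and multiplication by a nonzero constant.

\subsection{First integrals}

\begin{definition}
A \emph{first integral} of \eqref{E} is a locally defined analytic function $I$ of $t$ and $u_s,v_s$, $s\in\Sigma$, such that $DI=0$ whenever $E=0$.
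\end{definition}

For one delay these are the differential first integrals of \cite{Review}.

\begin{remark}
Higher derivatives and other sites of $[-T,T]$ give nothing new. After the derivatives of $u_T$ of order at least two are eliminated by the equation, all remaining derivatives are free. A free derivative of highest order $k\ge2$ in $I$ would leave an uncancelled term of order $k+1$ in $DI$. For $r\notin\Sigma$, the terms $I_{v_r}\dot v_r$ and then $I_{u_r}v_r$ cannot cancel either.
\end{remark}

Eliminating $\dot v_T$ from $DI=0$ and splitting with respect to the other accelerations, we find that first integrals are the common invariants of finitely many analytic vector fields. The Lie algebra generated by these fields has constant corank $n$ at generic points. By the Frobenius theorem there are exactly $n$ independent first integrals near each such point. If $n=1$, the ratios of the partial derivatives of $I$ are ratios of minors formed from this algebra, so they are meromorphic on the whole domain.

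Let
\[
\cD=\frac{\partial}{\partial t}+\sum_sv_s\partial_s .
\]
This operator acts on functions of $t,\bu$ and further arguments, such as $p$, which are held fixed.

\begin{lemma}\label{mult}
{\bf (Multiplier)} A nonconstant first integral has the form $I=I(t,\bu,p)$ with $I_p\not\equiv0$, and
\begin{equation}\label{det}
DI=I_p\,E,\qquad \cD I+I_p\,f=0 .
\end{equation}
Moreover, $n\le2$.
\end{lemma}

\begin{proof}
Both $DI$ and $E$ are affine in the accelerations, and $g_{0T}\neq0$. Hence $DI=\psi E$ with $\psi=I_{v_T}/g_{0T}$. The coefficients of the accelerations give $I_{v_s}=\psi\,\partial p/\partial v_s$. Thus $I=I(t,\bu,p)$ and $\psi=I_p$, and the remaining terms give the second identity. If $I_p\equiv0$, then $\cD I=0$ for all $\bv$, so $I$ is constant.

The space of $(t,\bu,p)$ has dimension $|\Sigma|+2$. At a fixed point of it, $\bv$ ranges over a hypersurface, so the vectors $(1,\bv,f)$ span a subspace of dimension at least $|\Sigma|$. The form $dI$ annihilates all of them. Hence $n\le2$.
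\end{proof}

\begin{lemma}\label{mixed}
Let $\Phi(P,\bv)=A+\sum_sA_sv_s$, where the coefficients depend on $t,\bu,P$. Let a prime denote $\partial/\partial P$. If $\Phi(p,\bv)\equiv0$ or $\Phi(p,\bv)\equiv f$, then at $P=p$
\begin{equation}\label{mix}
\Phi''\,g_{0T}\,g_{0,-T}+A_T'\,g_{0,-T}+A_{-T}'\,g_{0T}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Apply $\partial^2/\partial v_T\partial v_{-T}$ to the identity. By locality this operator annihilates $p$ and $f$.
\end{proof}

\subsection{Noether integrals}

We call $I$ a \emph{Noether integral} if $DI=QE$, where $Q=\eta-\xi\dot u$ is the characteristic of a point generator $X=\xi(t,u)\partial_t+\eta(t,u)\partial_u$.

By Lemma~\ref{mult}, $Q=I_p$ is a function of $t,\bu,p$. But $v_0$ can be varied at fixed $t,\bu,p$ by adjusting $v_T$. Therefore
\[
\xi=0\quad\text{for every Noether integral.}
\]
In particular, time translation never gives one.

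For one delay and $\xi=0$, the Noether identity of \cite{DKM1,Review} reads
\[
XL=-\eta E+D(\eta p)+(1-S_T)\big(\eta^-L_{u^-}+D(\eta^-)L_{\dot u^-}\big).
\]
Thus $DI=\eta E$ holds exactly when $X$ is a divergence symmetry and the difference term in the resulting relation is identically a total derivative. This is how first integrals of the Elsgolts equation are obtained in \cite{Review}.

\begin{definition}
Equation \eqref{E} is \emph{integrable by recursion} if its solutions satisfy a relation between $t$, finitely many values $u_s$ and the values of conserved quantities, and this relation can be solved for $u_s$ at the latest site.
\end{definition}

Suppose a solution is known on an interval covering these sites. It is then continued without integration, for as long as it stays in the region where the relation is defined.

\section{Poisson's theorem and a converse of Noether's theorem}\label{s3}

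\subsection{Poisson's theorem for DODEs}

Let $I^0(t,\bu,p_0)$ and $I^s(t,\bu,p_s)$, $s\neq0$, be nonconstant first integrals of $E_0=0$ and $E_s=0$. If $I$ is defined everywhere, one can take $I^s=S_sI$. Define
\begin{equation}\label{K}
K_s=\frac{\partial I^0}{\partial u_s}\frac{\partial I^s}{\partial p_s}
-\frac{\partial I^0}{\partial p_0}\frac{\partial I^s}{\partial u_0}.
\end{equation}
For $r=0,s$, solve $I^r=c_r$ for the momentum:
\[
p_r=\pi_r(t,\bu,c_r),\qquad a_r=\frac{\partial\pi_r}{\partial c_r}\neq0 .
\]
In the variables $t,\bu,c_0,c_s$, formula \eqref{K} becomes
\begin{equation}\label{R}
\partial_0\pi_s-\partial_s\pi_0=K_s\,a_0\,a_s .
\end{equation}

\begin{theorem}\label{poisson}
{\bf (Poisson's theorem)} We have $\cD K_s=0$ on the manifold $\mathcal N=\{p_0=\pi_0,\ p_s=\pi_s\}$. Hence $K_s$ is constant on solutions of the Elsgolts equation.
\end{theorem}

\begin{proof}
By \eqref{det}, $f_r=\cD\pi_r$ whenever $p_r=\pi_r$. Thus
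\[
f_r-\cD\pi_r=\Lambda_r\,(p_r-\pi_r),\qquad r=0,s,
\]
with some functions $\Lambda_r(t,\bu,\bv,c_r)$. Differentiate the identity for $r=0$ with respect to $c_0$, $v_s$ and $u_s$, and use $\partial f_0/\partial v_s=\partial_0p_s$. On $\mathcal N$ we get
\begin{gather*}
\cD a_0=\Lambda_0a_0,\qquad
\partial_0p_s-\partial_s\pi_0=\Lambda_0g_{0s},\\
\cD\,\partial_s\pi_0=\partial_sf_0-\Lambda_0(\partial_sp_0-\partial_s\pi_0).
\end{gather*}
The same formulas hold with $0$ and $s$ interchanged. Denote the left side of \eqref{R} by $R$. The second formula and its counterpart give
\[
\partial_sp_0-\partial_s\pi_0=R+\Lambda_sg_{0s},\qquad
\partial_0p_s-\partial_0\pi_s=-R+\Lambda_0g_{0s}.
\]
Since $\partial_sf_0=\partial_0f_s$, the third formula and its counterpart give
\[
\cD R=\Lambda_0(R+\Lambda_sg_{0s})-\Lambda_s(-R+\Lambda_0g_{0s})=(\Lambda_0+\Lambda_s)R .
\]
Therefore $\cD\big(R/(a_0a_s)\big)=0$ on $\mathcal N$. Along a solution $c_0$ and $c_s$ are constant, so $DK_s=\cD K_s=0$.
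\end{proof}

\subsection{Equations with one first integral}

\begin{theorem}\label{converse}
{\bf (Converse of Noether's theorem)} Let $n=1$, and let $I$ be a nonconstant first integral. Then exactly one of the following cases occurs.
\begin{itemize}
\item[(a)] A function of $I$ is the Noether integral of a generator $\eta(t,u)\partial_u$. After a point transformation making $\eta=1$, the equation takes the form
\begin{equation}\label{nf}
E=D\Big(G(t,\bv)+\sum_{s\neq0}B_su_s\Big),\qquad B_s=\mathrm{const}.
\end{equation}
\item[(b)] For some $s\in\Sigma$, $s>0$, the bracket $K_s$ is functionally independent of $I^0$ and $I^s$. The relation
\[
K_s(t,\bu,c_0,c_s)=\mathrm{const}
\]
can be solved for $u_{s+T}$, so the equation is integrable by recursion.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\sigma=-I_t/I_p$ and $\sigma_r=-I_{u_r}/I_p$, and let a prime denote $\partial/\partial p$. Then
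\begin{equation}\label{sig}
f=\sigma+\sum_r\sigma_rv_r,\qquad
\frac{\partial a_0}{\partial t}=\sigma'a_0,\qquad
\partial_ra_0=\sigma_r'a_0 .
\end{equation}
The first equality is \eqref{det}. The other two follow by differentiating $\partial\pi_0/\partial t=\sigma$ and $\partial_r\pi_0=\sigma_r$ with respect to $c_0$.

Call a site $r\neq0$ \emph{active} if $\sigma_r'\not\equiv0$. Since $n=1$, the functions $\sigma_r$ are meromorphic on the whole domain and do not depend on the choice of $I$. Consequently, for every $s$ and every $r\neq0$, the function $a_s$ depends on $u_{s+r}$ if and only if $r$ is active.

\emph{1. There are no active sites.} Lemma~\ref{mixed}, applied to the first equality in \eqref{sig}, gives $\sigma''+\sigma_0''v_0=0$. As $v_0$ can be varied at fixed $t,\bu,p$, we have $\sigma''=\sigma_0''=0$. By \eqref{sig}, the derivatives of $\log|a_0|$ with respect to $t$ and $\bu$ do not depend on $c_0$. Hence $a_0=k(c_0)/\eta(t,u_0)$ for some functions $k$ and $\eta$. Replacing $I$ by $\int k(I)\,dI$, we obtain $I_p=\eta$, that is, $DI=\eta E$.

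Make $\eta=1$ at each site in use. Then $I^s=p_s+\chi_s(t,\bu)$ and $f_s=-\cD\chi_s$. It follows that $\partial_sp_0=\partial f_s/\partial v_0=-\partial_0\chi_s$. At fixed $\bv$, therefore,
\[
\partial_sI^0=\partial_s\chi_0-\partial_0\chi_s .
\]
The right side vanishes for $s=0$ and equals $K_s$ for $s\neq0$. It depends only on $t,\bu$, so by Theorem~\ref{poisson} it is constant. This proves \eqref{nf}. It also shows that (a) excludes (b).

\emph{2. There is an active site.} We first show that, for some $s\in\Sigma$ with $s>0$, the function $K_s(t,\bu,c_0,c_s)$ depends on $\bu$. Suppose the contrary.

If there are negative active sites, let $-s$ be the least one. Differentiating \eqref{R} with respect to $c_s$ gives
\[
\partial_0a_s=a_0\,\frac{\partial(K_sa_s)}{\partial c_s}.
\]
The left side is nonzero because $-s$ is active. The function $a_s$ does not depend on $u_{-s}$ because $-2s$ is not active. Solving for $a_0$, we see that $a_0$ does not depend on $u_{-s}$. This is a contradiction.

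If all active sites are positive, let $s$ be the greatest one. Differentiating \eqref{R} with respect to $c_0$ gives
\[
-\partial_sa_0=a_s\,\frac{\partial(K_sa_0)}{\partial c_0}.
\]
The left side is nonzero, and $a_0$ does not depend on $u_{2s}$. Hence neither does $a_s$, which is again a contradiction.

So some $K_s$ depends on $\bu$, and is therefore independent of $I^0,I^s$. It remains to show that it depends on $u_{s+T}$. Otherwise $v_{s+T}$ occurs neither in $\cD K_s$ nor in $p_0$, while the constraint $p_s=\pi_s$ can be solved for $v_{s+T}$. Then, for each fixed $c_s$, the equality $\cD K_s=0$ follows from $p_0=\pi_0$ alone. The velocities at sites outside $\Sigma$ are free under this constraint, so $K_s$ does not involve those sites. Thus $K_s(t,\bu,I^0,c_s)$ is a first integral of $E=0$. Since $n=1$, it is a function of $I^0$, and $K_s$ does not depend on $\bu$. This contradiction completes the proof.
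\end{proof}

Every Lagrangian of the form $F(t,\bv)+\sum_i\kappa_iu_0v_{-\tau_i}$, with constants $\kappa_i$, has an equation of the form \eqref{nf}. Case (b) is realized in subsection~\ref{ex2}.

\section{Equations with two first integrals}\label{s4}

\begin{theorem}\label{class}
{\bf (Classification)} The Elsgolts equation has two independent first integrals if and only if its Lagrangian is equivalent to one of the following.
\begin{itemize}
\item[(I)] The linear delay oscillator
\[
L=\frac{k_0}{2}\big(v_0^2-\Omega(t)u_0^2\big)
+\sum_{s\in\Sigma,\ s>0}k_s\big(v_0v_{-s}-\Omega(t)u_0u_{-s}\big)+h(t)u_0 .
\]
Here the $k_s$ are constants, $k_T\neq0$, and $\Omega(t+s)=\Omega(t)$ whenever $k_s\ne0$.
\item[(II)] The Lagrangian
\[
L=(v_0-v_{-T})\log|v_0-v_{-T}|+\kappa\,u_0v_{-T},\qquad \kappa\in\{0,1\}.
\]
\end{itemize}
In case (I) the reducing transformation is defined for all $t\in\mathbb R$, $u\in J$.
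\end{theorem}

For (I), put $Z=\sum_sk_{|s|}u_s$. Then $E=\ddot Z+\Omega Z-h$. Each solution $y(t)$ of $\ddot y+\Omega y=0$ gives the Noether integral
\[
y\dot Z-\dot yZ-\int yh\,dt ,
\]
and two independent solutions give two independent integrals. For (II), two first integrals are given in subsection~\ref{ex1}. The rest of this section proves necessity. Let $I_1,I_2$ be independent first integrals.

\subsection{Dependence of the momentum on the velocities}

Put $\rho=1/\beta$, so that $\rho^+=1/g_{0T}$.

\begin{lemma}\label{pencil}
If $n=2$, then $\rho$ is affine in the velocities, and there is an analytic function $\lambda(t,u_0)$ such that
\begin{equation}\label{lam}
\frac{\partial\rho}{\partial v_{-T}}=\lambda,\qquad
\frac{\partial\rho}{\partial v_0}=-\lambda^- .
\end{equation}
If $\lambda\equiv0$, then $p$ is affine in the velocities. Otherwise $\rho$ contains no velocities except $v_0,v_{-T}$, and
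\begin{equation}\label{plog}
p=\frac1\lambda\log\Big|\frac{\rho}{\rho^+}\Big|+\gamma(t,\bu).
\end{equation}
\end{lemma}

\begin{proof}
Eliminating $f$ from the two identities \eqref{det}, we get $\Phi(p,\bv)=0$, where
\begin{equation}\label{Phi}
\Phi=\frac{\partial I_2}{\partial p}\,\cD I_1-\frac{\partial I_1}{\partial p}\,\cD I_2=A+\sum_sA_sv_s .
\end{equation}
The coefficients depend on $t,\bu,p$, and they do not all vanish because $dI_1\wedge dI_2\neq0$. Thus the level sets of $p$ in velocity space are open pieces of hyperplanes. Differentiation with respect to $v_s$ gives
\begin{equation}\label{As}
A_s=-\Phi'g_{0s}.
\end{equation}
Hence $\Phi'\neq0$ and $A_{\pm T}\ne0$.

Rescale $\Phi$ so that $A_{T}=\pm e^{\varphi}$ and $A_{-T}=\pm e^{-\varphi}$, with independent signs. By \eqref{As}, the last two terms of \eqref{mix} add up to $-(A_TA_{-T})'/\Phi'=0$. So the affine function $\Phi''(P,\cdot)$ vanishes on the hyperplane $\Phi(P,\cdot)=0$. This means that $\Phi''=\Theta\,\Phi$ for some $\Theta(t,\bu,P)$. The coefficients of $v_{\pm T}$ give
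\[
\varphi''+\varphi'^2=\Theta=-\varphi''+\varphi'^2 .
\]
Hence $\varphi'=\lambda(t,\bu)/2$ for some function $\lambda$, and $\Theta=\lambda^2/4$.

If $\lambda\neq0$, then $\Phi=e^{\lambda P/2}\Phi_1+e^{-\lambda P/2}\Phi_2$, where $\Phi_1,\Phi_2$ are affine in $\bv$. Of the two variables $v_{\pm T}$, the function $\Phi_1$ contains only $v_T$ and $\Phi_2$ only $v_{-T}$. Thus $p=\lambda^{-1}\log|\Phi_2/\Phi_1|$, and
\[
\rho=\frac{\lambda\,\Phi_2}{\partial\Phi_2/\partial v_{-T}},\qquad
\rho^+=-\frac{\lambda\,\Phi_1}{\partial\Phi_1/\partial v_T}.
\]
This gives \eqref{plog}.

If $\lambda=0$ on an open set, then $\Phi=\Phi_1+P\Phi_2$, where $\Phi_2$ contains neither of $v_{\pm T}$. By \eqref{As}, $\rho=-\Phi_2/A_{-T}$ and $\rho^+=-\Phi_2/A_T$.

In both cases $\rho$ is affine in $\bv$, and
\[
\lambda=\frac{\partial\rho}{\partial v_{-T}}=-\frac{\partial\rho^+}{\partial v_T}.
\]
The middle expression involves only sites in $[-T,0]$, and the last only sites in $[0,T]$. So $\lambda=\lambda(t,u_0)$, this function is analytic everywhere, and \eqref{lam} holds.

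Let $\lambda\equiv0$. Then $\Phi_2$ is proportional to both $\rho$ and $\rho^+$, so the only velocity it could contain is $v_0$. By \eqref{lam} it does not contain $v_0$. Hence $p=-\Phi_1/\Phi_2$ is affine.

Let $\lambda\not\equiv0$ and $-T<r<0$. By \eqref{plog}, $g_{0r}=\rho_{v_r}/(\lambda\rho)$, so $\partial g_{0r}/\partial v_{-T}=-\rho_{v_r}/\rho^2$. On the other hand, the shift of \eqref{plog} by $r$ gives
\[
g_{0r}=\frac{\partial p_r}{\partial v_0}
=-\frac{1}{S_r\lambda}\,\frac{\partial}{\partial v_0}\log|S_{r+T}\rho| ,
\]
which does not contain $v_{-T}$. Hence $\rho_{v_r}=0$.
\end{proof}

\subsection{The logarithmic case}

Let $\lambda\not\equiv0$. A point transformation multiplies $\rho$ by $U_uU_u^-$. By \eqref{lam}, the choice $U_u=1/\lambda$ makes $\lambda=1$. Then
\[
-\rho=\zeta=v_0-v_{-T}-b(t,\bu),\qquad
p=q+\gamma(t,\bu),\qquad q=\log|\zeta/\zeta^+| .
\]
Write $L=\zeta\log|\zeta|-\zeta+M$, and put $\zeta_s=S_s\zeta$, $b_s=S_sb$, $\gamma_s=S_s\gamma$. The momenta of the Lagrangian $M$ are the functions $\gamma_s$, which contain no velocities. Therefore
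\[
E=Dq+\sum_{i=0}^m(\partial_0b_{\tau_i})\log|\zeta_{\tau_i}|+W+\sum_sB_sv_s,
\qquad B_s=\partial_s\gamma_0-\partial_0\gamma_s ,
\]
where $W=W(t,\bu)$. Note that $B_0=0$. By locality, $B_T$ involves only sites in $[0,T]$, and $B_{-T}$ only sites in $[-T,0]$.

First integrals are functions of $t,\bu,q$. By \eqref{det}, $E-Dq$ is affine in $\bv$ on each level set of $q$. Such a level set lies in the hyperplane
\[
\zeta_T=z\,\zeta_0,\qquad z=\pm e^{-q}.
\]
On it the affine functions $\zeta_{\tau_0},\dots,\zeta_{\tau_{m-1}}$ are independent, so their logarithms must cancel. Hence $\partial_0b_{\tau_i}=0$ for $0<i<m$, and $\partial_0b_0=-\partial_0b_T$. Denoting $\partial_0b_0$ by $\nu$, we have
\[
E=Dq+\nu q+W+\sum_sB_sv_s .
\]

Introduce the one-forms
\begin{gather*}
\omega=du_0-du_{-T}-b_0\,dt,\qquad
\omega^+=du_T-du_0-b_T\,dt,\qquad
\theta=W\,dt+\sum_sB_s\,du_s,\\
\vartheta_1=\omega^+-z\,\omega,\qquad
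\vartheta_2=dq+\nu q\,dt+\theta .
\end{gather*}
At a point $(t,\bu,q)$, let $\bv$ run over the corresponding level set. The vectors $(1,\bv,Dq-E)$ then span the common kernel of $\vartheta_1,\vartheta_2$, and they are annihilated by $dI_1,dI_2$. Thus $\vartheta_1,\vartheta_2$ span the same space as $dI_1,dI_2$ and satisfy the Frobenius conditions.

Modulo $\vartheta_2$ we have
\[
d\vartheta_1\equiv d\omega^+-z\,d\omega-z(\nu q\,dt+\theta)\wedge\omega .
\]
The right side contains no $dq$, so its exterior product with $\vartheta_1$ must vanish. The coefficients of the linearly independent functions $1$, $z^2$, $zq$ and $z$ give
\begin{gather*}
d\omega^+\wedge\omega^+=0,\qquad d\omega\wedge\omega=0,\qquad \nu=0,\\
d\omega^+\wedge\omega+d\omega\wedge\omega^++\theta\wedge\omega\wedge\omega^+=0 .
\end{gather*}
By the second equation, $db_0$ is a combination of $dt$ and $\omega$. Its coefficient of $du_0$ is $\nu=0$, so $b_0=b_0(t)$. In the same way $b_T=b_T(t)$. Adding functions of $t$ to $u_{\pm T}$, we make $b_0=b_T=0$; this changes only $W$ and the arguments of the $B_s$. Now $\omega=dw$ and $\omega^+=dw^+$, where $w=u_0-u_{-T}$.

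The last equation says that $\theta$ is a combination of $dw$ and $dw^+$. Since $B_0=0$,
\[
\theta=B\,(dw+dw^+),\qquad B=B_T=-B_{-T}.
\]
In particular, $B$ depends only on $t$ and $u_0$. The Frobenius condition for $\vartheta_2$ is
\[
d\theta\wedge\vartheta_1=(1+z)\,dB\wedge dw\wedge dw^+=0 .
\]
As $dt,du_0,dw,dw^+$ are linearly independent, $B$ is a constant $\kappa$. We have obtained
\begin{equation}\label{II}
E=D\log\Big|\frac{\dot w}{\dot w^+}\Big|+\kappa\,(\dot w+\dot w^+).
\end{equation}
This is the Elsgolts expression of (II). A nonzero $\kappa$ is reduced to $1$ by scaling $u$ and $L$.

\subsection{The affine case}

Let $\lambda\equiv0$. Then $g_{rs}=g_{rs}(t,\bu)$, and $E$ is at most quadratic in $\bv$.

\emph{Reduction to an ODE.} Solve $I_1=c$ for $p$ and substitute the result into $I_2$. This gives a function $\hat Z(t,\bu,c)$. By \eqref{Phi} and \eqref{As}, its gradient in $\bu$ is a nonzero multiple of $(g_{0s})_s$ for every $c$. Fix one value of $c$ and call the resulting function $Z(t,\bu)$. Then
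\begin{equation}\label{mu}
g_{0s}=\mu\,\partial_sZ,\qquad \mu=\mu(t,\bu)\neq0,
\end{equation}
and $\hat Z$ is a function of $t,Z,c$ with nonzero derivative in $Z$. Consequently $Z=H(t,I_1,I_2)$ for some function $H$.

On $E=0$ we have $DZ=H_t$. This equality contains no accelerations, so it holds identically. Next, $D^2Z=H_{tt}$ on $E=0$. At fixed $t$ the functions $Z$ and $DZ$ are independent, so $I_1,I_2$ can be expressed through $t,Z,DZ$. Comparing the coefficients of $\dot v_T$, we get
\begin{equation}\label{ode}
E=\mu\,\big(D^2Z-F_2\,(DZ)^2-F_1\,DZ-F_0\big),\qquad F_i=F_i(t,Z).
\end{equation}
Replace $Z$ by $Y(t,Z)$, where $Y_{ZZ}=-F_2Y_Z$. This makes $F_2=0$.

\emph{The coefficients $g_{rs}$.} The terms of \eqref{ode} quadratic in $\bv$ give
\[
\partial_rg_{0s}+\partial_sg_{0r}-\partial_0g_{rs}=2\mu\,\partial_r\partial_sZ .
\]
In view of \eqref{mu}, this is
\begin{equation}\label{kill}
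\partial_0g_{rs}=\partial_r\mu\,\partial_sZ+\partial_s\mu\,\partial_rZ .
\end{equation}
By locality, $g_{-T,T}=0$ and $\partial_{-T}g_{0T}=\partial_Tg_{0,-T}=0$. With \eqref{kill} and \eqref{mu}, these relations give
\[
\partial_{-T}\mu\,\partial_TZ+\partial_T\mu\,\partial_{-T}Z=0,\qquad
\partial_{-T}\mu\,\partial_TZ=\partial_T\mu\,\partial_{-T}Z .
\]
Since $\partial_{\pm T}Z\neq0$, we have $\partial_{\pm T}\mu=0$. Now take \eqref{kill} with $r<0$, $s=T$, and with $r>0$, $s=-T$. Its left side vanishes, so $\partial_r\mu=0$ for all $r\neq0$.

For $r=0$, $s=-T$, equation \eqref{kill} becomes $\partial_0\log|\beta|=\partial_0\log|\mu|$. Thus $\partial_0\log|\beta|$ depends only on $t,u_0$. By (A1) and (A2), it is analytic on $\mathbb R\times J$. Apply a point transformation with $U_{uu}/U_u=\partial_0\log|\beta|$, which is defined on all of $\mathbb R\times J$. In the new variable $\partial_0\beta=0$, and the preceding argument gives $\mu=\mu(t)$.

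By \eqref{kill} and its shifts, $g_{rs}=g_{rs}(t)$. Absorbing $\mu$ into $Z$, we may assume that $\mu=1$ and $Z=\sum_sg_{0s}(t)u_s$ in \eqref{ode}.

\emph{Linearity.} By locality, $\partial_{-T}$ annihilates $\partial E/\partial v_T$ and $\partial_TE$. The first condition gives $\partial F_1/\partial Z=0$, and the second then gives $\partial^2F_0/\partial Z^2=0$. Hence
\[
E=\big(D^2+e_1(t)D+e_0(t)\big)Z-h(t).
\]
The functions $e_1,e_0,h$ are found successively from the coefficients of $v_T$ and $u_T$ and from the free term of $E$. Since $g_{0T}\neq0$, they are analytic on $\mathbb R$. The substitution $u=\chi(t)\tilde u$ with $2\dot\chi=e_1\chi$ removes $e_1$. So we may assume
\[
E=\sum_s\ell_{0s}u_s-h,\qquad \ell_{0s}=(D^2+\Omega(t))\circ g_{0s}.
\]

The linearization of Euler--Lagrange expressions is self-adjoint \cite{Olver}. Thus $\ell_{s0}=\ell_{0s}^*$, where $\ell_{s0}=S_s\ell_{0,-s}$ is the operator acting on $u_0$ in $E_s$. Explicitly,
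\[
(D^2+\Omega(t+s))\circ g_{0s}=g_{0s}\,(D^2+\Omega(t)).
\]
The coefficient of $D$ shows that $g_{0s}$ is a constant $k_s$. The free term then gives $k_s\Omega(t+s)=k_s\Omega(t)$. Finally, $k_s=g_{s0}=S_sg_{0,-s}=k_{-s}$. This is the Elsgolts expression of (I), and Theorem~\ref{class} is proved. \hfill$\Box$

\begin{corollary}
If the Elsgolts equation has a first integral that is not a function of Noether integrals, then it is integrable by recursion.
\end{corollary}

\begin{proof}
For $n=1$ this is Theorem~\ref{converse}. For $n=2$ the Lagrangian is not of type (I), where two independent Noether integrals exist. It is therefore of type (II), and the recursion is given in subsection~\ref{ex1}.
\end{proof}

\section{Examples}\label{s5}

In this section there is one delay, and $w=u-u^-$.

\subsection{Example: the nonlinear equations with two first integrals}\label{ex1}

For equation \eqref{II} put
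\[
I_1=\frac{\dot w}{\dot w^+}\,e^{\kappa(w+w^+)},\qquad
I_2=\begin{cases}w-I_1w^+,&\kappa=0,\\[1mm] e^{w}+I_1e^{-w^+},&\kappa=1.\end{cases}
\]
Direct differentiation gives $DI_1=I_1E$. It also gives $DI_2=-w^+I_1E$ for $\kappa=0$, and $DI_2=e^{-w^+}I_1E$ for $\kappa=1$. The initial data on an interval of length $2T$ fix the values $c_1,c_2$ of these integrals. The solution is then continued by
\[
u^+=u+\frac{u-u^--c_2}{c_1}\quad(\kappa=0),\qquad
u^+=u-\log\frac{c_2-e^{u-u^-}}{c_1}\quad(\kappa=1).
\]

The function $\log|I_1|$ is the Noether integral of $\partial_u$. On a common level set of $I_1,I_2$, the variables $t,u,w^+$ are independent. So the multiplier of a function $F(I_1,I_2)$ depends on $w^+$ unless $\partial F/\partial I_2=0$. Hence $I_2$ is not a function of Noether integrals.

These equations are not linearizable by a transformation $U(t,u)$, because the ratio $g_{0T}/g_{0,-T}=\dot w/\dot w^+$ depends on the velocities. For $\kappa=1$ and $\dot w>0$, the function $y=\log\dot w$ satisfies the semi-discrete Liouville equation $\dot y^+-\dot y=e^{y^+}+e^y$, which belongs to the list in \cite{HZP2}.

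\subsection{Example: integration by a Poisson bracket}\label{ex2}

Consider the Lagrangian
\[
L=\dot w\,y-r\cosh y,\qquad r=\sqrt{1+w^2},\qquad y=\operatorname{arsinh}(\dot w/r).
\]
Here $p=y-y^+$ and $E=N-N^+$, where $N=\dot y+(w/r)\cosh y$. The vector $x=(r\cosh y,\ r\sinh y,\ w)$ satisfies
\[
\dot x_1=Nx_2,\qquad \dot x_2=Nx_1-x_3,\qquad \dot x_3=x_2 .
\]
On solutions of $E=0$, all shifts of $x$ satisfy this same linear system. The system preserves the form $x_1^2-x_2^2-x_3^2$, so
\[
I=r\,r^+\cosh p-w\,w^+
\]
is a first integral. Since $1/\beta=-\sqrt{1+w^2+\dot w^2}$ is not affine in the velocities, Lemma~\ref{pencil} shows that $n=1$.

The bracket \eqref{K} is computed from $\{w,y\}=1$, which gives $\{x_1,x_2\}=x_3$, $\{x_2,x_3\}=-x_1$ and $\{x_3,x_1\}=x_2$. The result is
\[
K_T=\det(x,x^+,x^{++}).
\]
A rotation of $x^{++}$ about $x^+$ changes $K_T$ but not $I$ or $I^+$. So case (b) of Theorem~\ref{converse} holds.

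For $I>1$, the vectors $x$, $x^+$ and their Lorentzian vector product form a fundamental system of solutions. Hence $x^{++}$ is a combination of them with constant coefficients. Its third component gives the recursion
\[
w^{++}=C_1w+C_2w^+\pm C_3\sqrt{I^2-1+2Iww^+-w^2-(w^+)^2},
\]
where the sign is that of $p$.

\subsection{Example: Lagrangians of the Hamiltonian approach}

The delay Legendre transformation in \cite{Review} is carried out for Lagrangians whose kinetic part is quadratic with constant coefficients. Up to equivalence, and allowing the potential to depend on time, these are
\[
L=\frac{k_0}{2}\dot u^2+k_1\dot u\,\dot u^--\phi(t,u,u^-),\qquad k_1\neq0 .
\]
Put $Z=k_1(u^++u^-)+k_0u$, so that $p=DZ$ and $f=f(t,\bu)$.

Suppose there is a nonconstant first integral. Identity \eqref{det} holds on each plane $DZ=p$ in velocity space. Hence $I=I(t,Z,p)$, and $f=-(I_t+pI_Z)/I_p$ depends only on $t$ and $Z$. Since $\partial_T\partial_{-T}f=0$, we get $f=-\Omega(t)Z+h(t)$. The relation $\partial_Tf=(\partial_{-T}f)^+$ shows that $\Omega$ is $T$-periodic.

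Thus a Lagrangian of this class has either no first integral or two, and in the latter case it is an oscillator of type (I).

\subsection{Example: first integrals on more points}\label{ex4}

The restriction to the stencil of the equation matters. For an integer $d\ge2$, take
\[
L=\frac{d}{d+1}\,\dot w^{\,1+1/d},\qquad \dot w>0 .
\]
With $y=\dot w^{1/d}$, the equation is $D(y-y^+)=0$. Lemma~\ref{pencil} gives $n=1$, and case (a) of Theorem~\ref{converse} holds.

Put $w_j=S_{jT}w$ and $y_j=S_{jT}y$. On solutions the differences $y_j-y_i$ are constant, and $\dot w_j=y_j^d$. The divided difference of order $d$ of the function $y^d$ equals $1$. Therefore
\[
\sum_{j=0}^d\frac{w_j}{\prod_{i\neq j}(y_j-y_i)}-t
\]
is conserved wherever the $y_j$ are distinct. It involves $d+2$ points. So an equation in case (a) may still be integrable by recursion.

\section{Concluding remarks}

The Noether-type theorems of \cite{DKM1,DKM2,Review} construct first integrals of variational DODEs from point symmetries. We have determined how far this construction reaches for the Elsgolts equation, for any finite set of constant delays. A single first integral that it misses produces a further conserved quantity by differentiation alone, and with it a recursion for the solution. Two first integrals on the stencil exist only for the linear oscillators (I) and the two nonlinear equations (II), and only in case (I) do both come from point symmetries.

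The following problems remain open.

\begin{enumerate}
\item Theorem~\ref{converse} integrates the equations of case (b), but does not list their Lagrangians.

\item Conserved quantities involving more points than the equation have not been classified. Subsection~\ref{ex4} shows that admitting them adds infinitely many integrable Lagrangians.

\item Difference first integrals, Lagrangians with $\beta\equiv0$, systems and state-dependent delays are not covered by the present results.
\end{enumerate}

\end{document}
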